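# Spectra and tiling sets of convex bodies: beyond the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich and Pedersen, and independently Lagarias, Reeds and Wang, proved that the spectra of the unit cube are exactly its tiling sets. We prove that, in suitable linear coordinates, the same is true for every convex body of dimension at most five, for every zonotope in any dimension, for Voronoi cells of generic lattices, and for all products of such bodies. We describe all the spectra of these bodies and determine when the spectrum is unique. We also show that if $A$ is one of these bodies and $B$ is any bounded measurable set, then $A\times B$ is spectral only if $B$ is.

## 1. Introduction

Write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. A set $\Lambda\subset\mathbb R^d$ is a *spectrum* for a finite measure $\mu$ if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(\mu)$. A spectrum for a set $\Omega$ is a spectrum for $m_\Omega$, Lebesgue measure restricted to $\Omega$. A set or measure that has a spectrum is *spectral*. A set $T$ is a *tiling set* for $\Omega$ if the translates $\Omega+t$, $t\in T$, partition $\mathbb R^d$ up to null sets.

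A convex body that has a tiling set is a *parallelohedron*. A convex body is *indecomposable* if it is not affinely equivalent to a product of two convex bodies of positive dimension.

### Previous results

- The spectra of $[0,1]^d$ are exactly its tiling sets. This was conjectured by Jorgensen and Pedersen [JP] and proved in [IP] and [LRW]. Kolountzakis [K] gave another proof.
- Lev and Matolcsi [LM] proved Fuglede's conjecture [F] for convex bodies: a convex body is spectral if and only if it is a parallelohedron. This decides whether a spectrum exists, but does not describe the spectra.
- In dimensions two and three, an indecomposable parallelohedron has a unique spectrum up to translation. This is due to Greenfeld and Lev [GL2, Theorems 1.3 and 1.4]; the planar case is implicit in [IKT].
- Suppose that $A\times B$ is spectral, where $A$ is a convex body. Kolountzakis, Lev and Matolcsi [KLM, Theorem 1.6] proved that $A$ is spectral. Their theorem does not give spectrality of $B$. That is known when $A$ is a parallelepiped [GL1] or a polygon [GL3]. For parallelepipeds, $B$ may be replaced by a compactly supported measure [KLLL, Corollary 1.4]. For general sets, a spectral product can have a non-spectral factor, by an example of Somlai (see [KLLL, §1.2]).

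### New results

Let $\mathcal C$ be the class of convex bodies that are affinely equivalent to a product of one or more bodies of the following kinds:

1. any convex body of dimension at most five;
2. any zonotope, that is, a Minkowski sum of segments;
3. any parallelohedron with no belt of length four;
4. the Voronoi cell of any perfect lattice generated by its minimal vectors.

Kinds 2–4 have no restriction on the dimension. Kind 3 contains all primitive parallelohedra, and hence the Voronoi cells of generic lattices. Kind 4 contains the cells of the irreducible root lattices and of the Leech lattice.

**Theorem A.** *For every $\Omega\in\mathcal C$ there is a positive definite matrix $M$ such that, for every set $\Lambda$,*
$$\Lambda\text{ is a spectrum for }\Omega\iff M\Lambda\text{ is a tiling set for }\Omega .$$

This follows from a more precise statement. In Section 2 we define *pinned* parallelohedra by a finite condition on their faces. We show there that every parallelohedron in $\mathcal C$ is affinely a product of pinned ones.

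**Theorem B.** *Let $\Omega=P_1\times\dots\times P_k\subset\mathbb R^d$, where each $P_i\subset\mathbb R^{n_i}$ is a pinned parallelohedron. Choose coordinates in which the face-to-face tiling lattice of $P_i$ is $\mathbb Z^{n_i}$. For $\Lambda\subset\mathbb R^d$ the following are equivalent:*

*(a) $\Lambda$ is a spectrum for $\Omega$;*

*(b) $\Lambda$ is a tiling set for $\Omega$;*

*(c) $\Lambda$ is a tiling set for $[0,1]^d$, and*
$$\text{for all distinct }\lambda,\mu\in\Lambda\text{ there is an }i\text{ with }\lambda_i-\mu_i\in\mathbb Z^{n_i}\setminus\{0\}.\tag{K}$$

When every $P_i$ is an interval, (a)$\iff$(b) is the theorem of [IP, LRW], and (K) is Keller's theorem on cube tilings. Our proof uses neither result.

**Corollary C.** *A spectral body in $\mathcal C$ has a unique spectrum up to translation if and only if it is indecomposable. The same holds for its tiling sets.*

**Theorem D.** *Let $A\in\mathcal C$, and let $B\subset\mathbb R^m$ be bounded and measurable, of positive measure. Then $A\times B$ is spectral if and only if both $A$ and $B$ are spectral. Moreover, if $A$ is spectral and $\nu$ is a compactly supported probability measure, then $m_A\times\nu$ is spectral if and only if $\nu$ is.*

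I do not know whether every indecomposable parallelohedron is pinned. If so, all four results hold for all convex bodies. That remains open in dimensions six and higher.

### Method

To each tiling and each spectrum we attach a closed set satisfying two simple axioms. A geometric argument then shows that this set is the lattice. The set attached to a spectrum is inspired by the weak tilings of [LM]. It is defined without averaging over translates of the spectrum, so it retains information about every pair of frequencies.

## 2. Pinned parallelohedra

We use the Venkov–McMullen theorem [V, M]. A parallelohedron $P\subset\mathbb R^n$ is a centrally symmetric polytope, which we centre at $0$. It tiles face-to-face along a lattice $L$. Its facets are the sets $F_b=P\cap(P+b)$, where $b$ runs through a finite symmetric set of *facet vectors*. These vectors generate $L$, and
$$F_b-b=F_{-b}=-F_b .$$
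Let $n_b$ be the linear functional equal to $\frac12$ on $F_b$. Then $n_b(b)=1$ and
$$P=\{x:\ n_b(x)\le\tfrac12\text{ for all facet vectors }b\}.$$
A *ridge* is a face of codimension two. The projection of $P$ along a ridge is a parallelogram or a hexagon. The ridge is accordingly said to lie on a *belt* of length four or six.

For a nonempty face $H$, let $\operatorname{lin}H$ be the linear span of $H-H$.

**Definition.**

- A facet vector $b$ *crosses* $H$ if $H$ meets both $F_b$ and $F_{-b}$.
- A facet $H'$ of $H$ is *free* if it lies in no $F_b$ for which $b$ crosses $H$.
- $H$ is *terminal* if it has no free facet. In particular, vertices are terminal.
- $H$ is *reachable* from $F_\tau$ if there is a chain $F_\tau=H_1\supset\dots\supset H_r=H$, $r\ge1$, in which each $H_{j+1}$ is a free facet of $H_j$.
- A facet vector $\tau$ is *pinned* if $\bigcap\operatorname{lin}H=\{0\}$, where $H$ runs over the terminal faces reachable from $F_\tau$.
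- $P$ is *pinned* if its pinned facet vectors generate $L$.

These notions are invariant under linear changes of coordinates. Every reachable face contains a reachable terminal face. So to show that $\tau$ is pinned, it suffices to find reachable faces whose direction spaces intersect in $\{0\}$.

For example, an interval and a centrally symmetric hexagon are pinned. A square is not, because its edges are terminal.

**Lemma 2.1.** *Suppose $b$ crosses $H$. Then $b\in\operatorname{lin}H$, and $n_b(a)=0$ whenever $H\subset F_a$.*

*Proof.* Take $x\in H\cap F_b$ and $x'\in H\cap F_{-b}$, and let $H\subset F_a$. Since $x-b$ and $x'+b$ lie in $P$, we have $n_a(b)\ge0$ and $n_a(b)\le0$. As $\operatorname{lin}H$ is the intersection of the kernels of these $n_a$, it contains $b$. Likewise $x-a$ and $x'-a$ lie in $P$, which gives $n_b(a)\ge0$ and $n_b(a)\le0$. ∎

**Lemma 2.2.** *Let $H$ be terminal. Then*
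$$H=\{x\in\operatorname{aff}H:\ |n_b(x)|\le\tfrac12\text{ for all }b\text{ crossing }H\},\tag{1}$$
*and $H$ has a centre of symmetry $c$. The set $Q=H-c$ is contained in $P$. If $Q$ meets $F_b$, then $b$ crosses $H$.*

*Proof.* Every facet $H'$ of $H$ equals $H\cap F_b$ for some crossing $b$. This gives (1). By Lemma 2.1, translation by $b$ preserves $\operatorname{aff}H$, so $H'-b=H\cap F_{-b}$. Thus every facet of $H$ has an opposite parallel facet of the same volume. By Minkowski's uniqueness theorem for polytopes, $H$ is centrally symmetric.

Now $Q=\frac12(H-H)\subset P$. If $q\in Q\cap F_b$, then $c\pm q\in H\subset P$ forces $n_b(c)=0$. Hence $c\pm q\in F_{\pm b}$. ∎

**Proposition 2.3.** *A parallelohedron $P\subset\mathbb R^n$ is pinned in each of the following cases:*

1. *$P$ is indecomposable and $n\le5$;*
2. *$P$ is an indecomposable zonotope;*
3. *$P$ has no belt of length four;*
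4. *$P$ is the Voronoi cell of a perfect lattice generated by its minimal vectors.*

*Proof.* We may assume $n\ge2$. In cases 1 and 2 we show that every terminal face $H\ne P$ is a vertex, so that every facet vector is pinned. Suppose instead that $V=\operatorname{lin}H$ has $0<\dim V<n$. By (1) and the boundedness of $H$,
$$\text{no nonzero }v\in V\text{ has }n_b(v)=0\text{ for all }b\text{ crossing }H.\tag{2}$$

**Case 1.** We use two known results.

- Every parallelohedron of dimension at most five is affinely equivalent to the Voronoi cell of a lattice. This is due to Delaunay [D] for $n\le4$ and to Garber [G] for $n=5$.
- In dimension at most four, the vertices of a full-dimensional Delaunay simplex affinely generate the lattice (Voronoi; see [SSV]). The same follows for every full-dimensional Delaunay polytope, because a small generic perturbation of the inner product subdivides it into Delaunay simplices.

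So assume that $P$ is the Voronoi cell of $L$, with $n_b(x)=b\cdot x/|b|^2$. By Lemma 2.1 and (2), the vectors crossing $H$ span $V$. Hence $L\cap V$ is a lattice in $V$, and the orthogonal projection $\bar L$ of $L$ is a lattice in $V^\perp$.

Let $c$ be the point of $\operatorname{aff}H\cap V^\perp$. By (1), $H-c$ contains the Voronoi cell of $L\cap V$. Therefore each $p\in\bar L$ has a lift $p+v\in L$ with $v\in H-c$. Since $c+v\in P$, this point is at least as close to $0$ as to $p+v$. That is,
$$|c-p|^2\ge|c|^2+|v|^2 .$$
So the sphere in $V^\perp$ with centre $c$ and radius $|c|$ has no point of $\bar L$ inside it. Moreover, every point of $\bar L$ on the sphere has $v=0$, and so belongs to $L$.

The sphere contains $0$ and all facet vectors $a$ with $H\subset F_a$, and these span $V^\perp$. The points of $\bar L$ on the sphere are thus the vertices of a full-dimensional Delaunay polytope. As $\dim V^\perp\le4$, they generate $\bar L$. Hence $\bar L\subset L$, and $L=\bar L\oplus(L\cap V)$ is an orthogonal sum. Its Voronoi cell is then decomposable, a contradiction.

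**Case 2.** Write $P=\sum_j[-g_j,g_j]$. The face $H$ is a translate of $\sum_{j\in I}[-g_j,g_j]$ for some index set $I$. If $b$ crosses $H$, then $n_b$ has the same range on $H$ as on $P$. Hence $n_b(g_j)=0$ for all $j\notin I$. By (2), $V\cap\operatorname{span}\{g_j:j\notin I\}=\{0\}$. So $P$ is decomposable, a contradiction.

**Case 3.** Let $R=F_\tau\cap F_b$ be a ridge. Under projection along $R$, the facets $F_\tau$ and $F_{-b}$ become disjoint edges of a hexagon. So $b$ does not cross $F_\tau$. Neither does $\tau$, and no other facet contains $R$. Thus every facet of the polytope $F_\tau$ is free. Since $F_\tau$ is bounded, the direction spaces of its facets intersect in $\{0\}$. Hence every $\tau$ is pinned.

**Case 4.** A lattice is *perfect* if the only quadratic form vanishing on all its minimal vectors is zero. Minimal vectors are facet vectors. We show that each minimal vector $\tau$ is pinned.

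Let $u\ne\tau$ be minimal with $u\cdot\tau>0$, and put
$$z=\alpha(\tau+u),\qquad \alpha=\frac{|\tau|^2}{2(|\tau|^2+\tau\cdot u)}<\frac12 .$$
Then $2z\cdot\tau=|\tau|^2$ and $2z\cdot u=|u|^2$. For $l\in L\setminus\{0,\tau,u\}$, minimality gives $2l\cdot\tau\le|l|^2$ and $2l\cdot u\le|l|^2$. Hence $2l\cdot z<|l|^2$.

So $F_\tau\cap F_u$ is a ridge with direction space $\{\tau,u\}^\perp$. It is free in $F_\tau$ by Lemma 2.1, since $n_u(\tau)\ne0$.

Now let $v$ be parallel to every face reachable from $F_\tau$. Then $v$ is orthogonal to $\tau$ and to every such $u$. The quadratic form $(\tau\cdot x)(v\cdot x)$ therefore vanishes on all minimal vectors, and so $v=0$. ∎

Slicing a tiling shows that the factors of a parallelohedron are parallelohedra. The factors of a zonotope are zonotopes. Thus every parallelohedron in $\mathcal C$ is affinely a product of pinned parallelohedra.

## 3. A rigidity theorem

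Fix a parallelohedron $P\subset\mathbb R^n$ with lattice $L$. Call a closed set $S=-S\subset\mathbb R^n$ *admissible* if

**(S1)** $S\cap\operatorname{int}(2P)=\{0\}$;

**(S2)** for every $\sigma\in S$ and $x\in\mathbb R^n$ there is $t\in S\cap(x+P)$ with $\sigma-t\in S$.

**Theorem 3.1.** *If $P$ is pinned, then every admissible set equals $L$.*

Let $S$ be admissible. By (S1), the set $S\setminus\{0\}$ is closed. We also have:
$$\text{if }w\in S\setminus\{0\}\text{ and }y,\ y-w\in P,\text{ then }y\in F_b\text{ and }y-w\in F_{-b}\text{ for some }b.\tag{3}$$
Indeed, (S1) gives a $b$ with $1\le n_b(w)=n_b(y)-n_b(y-w)$.

For a face $H$ of $F_\tau$, consider the following property.

**$C(\tau,H)$:** for every $\sigma\in S$ and $y\in H$ there is a vector $s$ such that
$$y-s\in H,\qquad \tau+s\in S,\qquad \sigma-\tau-s\in S .$$

Such an $s$ lies in $\operatorname{lin}H$. For a tiling, the property says that each point of $H$ is covered by a neighbouring tile which has slid from its lattice position only in directions parallel to $H$. By compactness, it suffices to verify the property for $y$ in the relative interior of $H$.

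**Lemma 3.2.** *If $H$ is reachable from $F_\tau$, then $C(\tau,H)$ and $C(-\tau,H-\tau)$ hold.*

*Proof.* We use induction along the chain.

*The facet.* Let $\sigma\in S$ and $y\in\operatorname{relint}F_\tau$. Apply (S2) at the points $y+\tau/j\notin P$, for $j=1,2,\dots$. The resulting vectors $t_j$ are bounded and nonzero. A limit point $t$ satisfies
$$t\in S\setminus\{0\},\qquad \sigma-t\in S,\qquad y-t\in P .$$
The only facet containing $y$ is $F_\tau$, so (3) gives $y-t\in F_{-\tau}$. Thus $s=t-\tau$ works. The same argument applies to $-\tau$.

*The inductive step.* Assume $C(\tau,H)$ and $C(-\tau,H-\tau)$, and let $H'$ be a free facet of $H$. Given $\sigma\in S$ and $y\in\operatorname{relint}H'$, take $s$ from $C(\tau,H)$. We claim that $y-s\in H'$, which proves $C(\tau,H')$.

Suppose that $y-s\in H\setminus H'$. Then $s$ points out of $H$ across $H'$. So for $0<\varepsilon<1$,
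$$y+\varepsilon s\notin H,\qquad y-s+\varepsilon s\in H .$$
Apply $C(-\tau,H-\tau)$ to the element $-\tau-s\in S$ and the point $y-s+\varepsilon s-\tau$. We obtain a vector $s_\varepsilon$ for which $w_\varepsilon=s+s_\varepsilon$ satisfies
$$-w_\varepsilon\in S,\qquad y+\varepsilon s-w_\varepsilon\in H .$$
The vectors $w_\varepsilon$ are bounded. They are nonzero because $y+\varepsilon s\notin H$. A limit point as $\varepsilon\to0$ is therefore a vector $w\in S\setminus\{0\}$ with $y-w\in H$.

By (3), $y\in F_b$ and $y-w\in F_{-b}$ for some $b$. This $b$ crosses $H$. Also $H'\subset F_b$, because $y\in\operatorname{relint}H'$. This contradicts the freeness of $H'$ and proves the claim.

Finally, $H'-\tau$ is a free facet of $H-\tau$. Indeed, suppose $b$ crosses $H-\tau$ and $H'-\tau\subset F_b$. Then $n_b(\tau)=0$ by Lemma 2.1, so $b$ crosses $H$ and $H'\subset F_b$, which is impossible. The same argument therefore gives $C(-\tau,H'-\tau)$. ∎

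**Lemma 3.3.** *If $H$ is terminal and reachable from $F_\tau$, then*
$$S\cap(\tau+P)\subset\tau+\operatorname{lin}H .$$

*Proof.* Write $H=c+Q$ as in Lemma 2.2, and let $\tau+s\in S$ with $s\in P$. Let $\mathcal B$ be the set of facet vectors $b$ that cross $H$ and satisfy $s\in F_b$. Put $v=\sum_{b\in\mathcal B}b$. By Lemma 2.1, $v\in\operatorname{lin}H$.

For $b,b'\in\mathcal B$ we have $s-b'\in P$ and $n_b(s)=\frac12$, so $n_b(b')\ge0$. Hence $n_b(v)\ge1$ for all $b\in\mathcal B$.

For small $\varepsilon>0$ we have $c+\varepsilon v\in H$. Apply $C(\tau,H)$ to this point and to $\sigma=\tau+s$. We obtain $s'\in\operatorname{lin}H$ with
$$q:=\varepsilon v-s'\in Q,\qquad s-s'=s+q-\varepsilon v\in S .$$

If $b\in\mathcal B$, then $n_b(s-s')\le1-\varepsilon$. If $b\notin\mathcal B$, then
$$n_b(s)+\max_Q n_b<1,$$
because equality would put $b$ in $\mathcal B$, by Lemma 2.2.

So for sufficiently small $\varepsilon$ we have $n_b(s-s')<1$ for every facet vector $b$. By (S1), $s=s'\in\operatorname{lin}H$. ∎

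*Proof of Theorem 3.1.* If $\tau$ is pinned, Lemma 3.3 gives $S\cap(\tau+P)\subset\{\tau\}$. Then (S2) with $x=\tau$ gives $S-\tau\subset S$. By symmetry, also $S+\tau\subset S$.

The pinned vectors generate $L$, so $S+L=S$. Every point of $S$ is thus congruent modulo $L$ to a point of $S\cap P=\{0\}$. Hence $S=L$. ∎

## 4. Tilings and spectra give admissible sets

In this section $P\subset\mathbb R^n$ is pinned and $L=\mathbb Z^n$, so $|P|=1$. A *fundamental domain* is a bounded Borel set that has $\mathbb Z^n$ as a tiling set. We show that in a product, the factor $P$ can be replaced by any fundamental domain. The case $m=0$ is allowed throughout.

**Proposition 4.1.** *Let $B\subset\mathbb R^m$ be bounded and measurable. Every tiling set for $P\times B$ is a tiling set for $P'\times B$, for every fundamental domain $P'$.*

*Proof.* First let $T$ be a tiling set for $P$, and let $S$ be the closure of $T-T$. The tiles have disjoint interiors, so (S1) holds.

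The closed tiles form a locally finite family, so they cover every point. Given $\sigma=t_1-t_0$ with $t_0,t_1\in T$, and given $x$, choose $t_2\in T$ with $x+t_0\in P+t_2$. Then $t=t_2-t_0$ satisfies (S2). Compactness extends (S2) to all $\sigma\in S$.

By Theorem 3.1, $T$ lies in a coset of $\mathbb Z^n$. Being a tiling set, it is the whole coset.

Now let $T$ be a tiling set for $P\times B$. By Fubini's theorem, for almost every $y$, the first coordinates of the points $(t,t')\in T$ with $y\in B+t'$ are distinct and form a tiling set for $P$. They therefore form a coset of $\mathbb Z^n$, which is also a tiling set for $P'$. ∎

**Proposition 4.2.** *Let $\nu$ be a probability measure on $\mathbb R^m$. Every spectrum $\Lambda$ for $m_P\times\nu$ is a spectrum for $m_{P'}\times\nu$, for every fundamental domain $P'$.*

*Proof.* **Step 1: an operator-valued measure.** As in [GL2], we extend functions outside the domain by their Fourier series. For a bounded Borel set $A\subset\mathbb R^n$, define
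$$J_A:\ell^2(\Lambda)\to L^2(m_A\times\nu),\qquad J_Ac=\sum_\lambda c_\lambda e_\lambda,\qquad E(A)=J_A^*J_A .$$
Each $J_{P+x}$ is unitary. Each $J_A$ is bounded, because finitely many translates of $P$ cover $A$.

The operators $E(A)$ are positive and weakly countably additive in $A$. For $\lambda,\mu\in\Lambda$ with $\lambda-\mu=(\xi,\eta)$, the corresponding matrix entry is
$$\langle E(A)\delta_\lambda,\delta_\mu\rangle=\int_Ae_\xi\,dx\int e_\eta\,d\nu .\tag{4}$$

We need three properties.

(i) $E(P+x)=I$. If $A,A'\subset P+x$ are disjoint, then $E(A)E(A')=0$. Indeed, $J_{P+x}$ conjugates these two operators to multiplication by $1_A$ and $1_{A'}$.

(ii) $E(A+x)=U_x^*E(A)U_x$, where $U_x$ is the diagonal unitary with entries $e_\lambda(x,0)$.

(iii) The relation $E(A)E(A')=0$ is symmetric in $A,A'$ and passes to Borel subsets. This follows by taking adjoints, and from the fact that $0\le X\le Y$ implies $\ker Y\subset\ker X$.

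**Step 2: an admissible set.** Define
$$S=\{\sigma\in\mathbb R^n:\ E(A+\sigma)E(A)\ne0\text{ for every ball }A\text{ centred at }0\}.$$
By (ii) and (iii), $S$ is closed and symmetric. By (4), $E(A)\ne0$ for every ball $A$, so $0\in S$. Moreover,
$$K,K'\text{ compact and }(K-K')\cap S=\emptyset\quad\Longrightarrow\quad E(K)E(K')=0.\tag{5}$$
To see this, use (ii) to cover $K\times K'$ by open sets $A\times A'$ with $E(A)E(A')=0$. Partition $K$ and $K'$ into finitely many Borel pieces, so small that each product of two pieces lies in one of these sets. Then apply (iii) and add.

If $0\ne\sigma\in\operatorname{int}(2P)$, then small balls about $\pm\sigma/2$ are disjoint subsets of $P$. By (i) and (ii), $\sigma\notin S$. This proves (S1).

Suppose that (S2) fails for some $\sigma\in S$ and some $x$. Put $K=x+P$. The compact sets $K\cap S$ and $K\cap(\sigma+S)$ are then disjoint. So there is a Borel partition $K=K_1\cup K_2$ with
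$$\overline{K_1}\cap S=\emptyset,\qquad \overline{K_2}\cap(\sigma+S)=\emptyset .$$
For a small closed ball $A$ about $0$, (5) and (iii) give $E(K_1)E(A)=0$ and $E(A+\sigma)E(K_2)=0$. Since $E(K)=I$,
$$E(A+\sigma)E(A)=E(A+\sigma)\bigl(E(K_1)+E(K_2)\bigr)E(A)=0 .$$
This contradicts $\sigma\in S$. Thus $S$ is admissible, and Theorem 3.1 gives $S=\mathbb Z^n$.

**Step 3: periodicity.** Let $A\subset\operatorname{int}P$ be a closed ball, and let $l\in\mathbb Z^n$. The set $P\setminus A$ is an increasing union of compact sets. None of its points is congruent modulo $\mathbb Z^n$ to a point of $A$. By (5),
$$E\bigl((P\setminus A)+l\bigr)E(A)=0,\qquad E(P\setminus A)E(A+l)=0 .$$
Since $E(P+l)=E(P)=I$, these equations say that
$$E(A)=E(A+l)E(A),\qquad E(A+l)=E(A)E(A+l).$$
Taking adjoints gives $E(A)=E(A+l)$.

Let $(\xi,\eta)\in\Lambda-\Lambda$ with $\int e_\eta\,d\nu\ne0$. Choose $A$ so small that $\int_Ae_\xi\ne0$. Then (4) gives $e_\xi(l)=1$ for all $l\in\mathbb Z^n$. We have shown that
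$$(\xi,\eta)\in\Lambda-\Lambda\quad\Longrightarrow\quad \xi\in\mathbb Z^n\ \text{ or }\ \int e_\eta\,d\nu=0.\tag{6}$$

**Step 4: changing the domain.** For $\xi\in\mathbb Z^n$ we have $\int_{P'}e_\xi=\int_Pe_\xi$. By (4) and (6), $E(P')=E(P)=I$. So $J_{P'}$ is an isometry, and it remains to show that it is onto.

Let $g\in L^2(m_{P'}\times\nu)$ be supported on $(P'\cap(P+l))\times\mathbb R^m$ for some $l\in\mathbb Z^n$. Such functions span the space. Extend $g$ by zero and put $c=J_{P+l}^{-1}g$. Then $J_{P'}c$ agrees with $g$ on $(P'\cap(P+l))\times\mathbb R^m$, and
$$\|J_{P'}c\|=\|c\|=\|g\| .$$
So $J_{P'}c$ vanishes elsewhere, and $J_{P'}c=g$. ∎

## 5. Proofs of the main results

Say that a nonnegative function $f\in L^1(\mathbb R^d)$ *packs* with $\Lambda$ if $\sum_{\lambda\in\Lambda}f(x-\lambda)\le1$ almost everywhere. Say that it *tiles* with $\Lambda$ if equality holds almost everywhere. We use two standard facts from Kolountzakis's approach [K]; see also [GL3, Lemmas 3.1 and 3.2].

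**(F1)** Let $|\Omega|=1$. The system $\{e_\lambda\}_{\lambda\in\Lambda}$ is orthogonal in $L^2(\Omega)$ if and only if $|\widehat{1_\Omega}|^2$ packs with $\Lambda$. It is an orthogonal basis if and only if $|\widehat{1_\Omega}|^2$ tiles with $\Lambda$.

**(F2)** If $f$ and $g$ pack with $\Lambda$ and have the same integral, then $f$ tiles with $\Lambda$ if and only if $g$ does.

*Proof of Theorem B.* We first show that each of (a) and (b) implies (K). Suppose that (K) fails. Then there is a nonzero $\xi\in\Lambda-\Lambda$ each of whose blocks $\xi_i$ is either zero or outside $\mathbb Z^{n_i}$.

Assume (a). Apply Proposition 4.2 to one factor at a time. It follows that $\Lambda$ is a spectrum for $\prod_i P_i'$, for every choice of fundamental domains $P_i'$.

We can choose $P_i'$ with $\int_{P_i'}e_{\xi_i}\ne0$. If $P_i$ itself does not work, then $\xi_i\ne0$, so $e_{\xi_i}(l)\ne1$ for some $l\in\mathbb Z^{n_i}$. Moving a small ball of $P_i$ by $l$ then changes the integral. With these choices, $\int_{\prod P_i'}e_\xi\ne0$, which contradicts orthogonality.

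Assume (b). By Proposition 4.1, $\Lambda$ is a tiling set for every such product $\prod_iP_i'$.

We can choose $P_i'$ with $|P_i'\cap(P_i'+\xi_i)|>0$. This is clear if $\xi_i=0$. Otherwise, for a small ball $A$, the set $A\cup(A+\xi_i)$ injects into $\mathbb R^{n_i}/\mathbb Z^{n_i}$, and so extends to a fundamental domain. With these choices two tiles overlap in positive measure, a contradiction.

Thus each of (a), (b), (c) implies (K). Now assume (K), and consider the three functions
$$|\widehat{1_\Omega}|^2,\qquad 1_\Omega,\qquad 1_{[0,1]^d}.$$
The first packs with $\Lambda$ by (F1), because $\widehat{1_{P_i}}$ vanishes on $\mathbb Z^{n_i}\setminus\{0\}$. The other two pack with $\Lambda$ because $P_i$ and $[0,1]^{n_i}$ are fundamental domains. All three have integral one. By (F2), if one of them tiles with $\Lambda$, then all do. Together with (F1), this proves the equivalence. ∎

*Proof of Theorem A.* If $\Omega$ has no tiling set, then it has no spectrum by [LM], and any $M$ will do.

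Otherwise, by Section 2, a translate of $\Omega$ equals $G\Omega_0$, where $G$ is invertible and $\Omega_0$ is as in Theorem B. The spectra of $\Omega$ are the images of those of $\Omega_0$ under $(G^{\mathsf T})^{-1}$. Its tiling sets are the images of those of $\Omega_0$ under $G$. So $M=GG^{\mathsf T}$ works. ∎

*Proof of Corollary C.* For an indecomposable body, Theorem B applies with $k=1$. Condition (c) then says that $\Lambda$ is a coset of $\mathbb Z^d$.

A decomposable parallelohedron is affinely a product of two parallelohedra with lattices $\mathbb Z^n$ and $\mathbb Z^m$. In $\mathbb Z^n\times\mathbb Z^m$, translate the single fibre $\{0\}\times\mathbb Z^m$ by $(0,y)$, where $y\notin\mathbb Z^m$. The resulting set is both a spectrum and a tiling set, and it is not a translate of the lattice. ∎

*Proof of Theorem D.* A product of spectra is a spectrum, which gives both "if" statements.

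If $A\times B$ is spectral, then $A$ is spectral by [KLM, Theorem 1.6]. So it remains to treat the case in which $A$ and $m_A\times\nu$ are spectral; the statement about sets is the case $\nu=m_B/|B|$.

By [LM] and Section 2, we may assume that $A=P_1\times\dots\times P_k\subset\mathbb R^d$ is as in Theorem B. Use Proposition 4.2 to replace each $P_i$ in turn by $[0,1]^{n_i}$. This shows that $m_{[0,1]^d}\times\nu$ is spectral. The known result for cube factors ([GL1] for sets, [KLLL, Corollary 1.4] for measures) now shows that $\nu$ is spectral. ∎

## References

[D] B. Delaunay, *Sur la partition régulière de l'espace à 4 dimensions*, Izv. Akad. Nauk SSSR (1929).

[F] B. Fuglede, *Commuting self-adjoint partial differential operators and a group theoretic problem*, J. Funct. Anal. 16 (1974).

[G] A. Garber, *Voronoi conjecture for five-dimensional parallelohedra*, Invent. Math. (2025).

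[GL1] R. Greenfeld and N. Lev, *Spectrality and tiling by cylindric domains*, J. Funct. Anal. 271 (2016).

[GL2] R. Greenfeld and N. Lev, *Fuglede's spectral set conjecture for convex polytopes*, Anal. PDE 10 (2017); arXiv:1602.08854.

[GL3] R. Greenfeld and N. Lev, *Spectrality of product domains and Fuglede's conjecture for convex polytopes*, J. Anal. Math. 140 (2020); arXiv:1801.02164.

[IKT] A. Iosevich, N. Katz and T. Tao, *The Fuglede spectral conjecture holds for convex planar domains*, Math. Res. Lett. 10 (2003).

[IP] A. Iosevich and S. Pedersen, *Spectral and tiling properties of the unit cube*, Int. Math. Res. Not. (1998), no. 16; arXiv:math/0104093.

[JP] P. Jorgensen and S. Pedersen, *Spectral pairs in Cartesian coordinates*, J. Fourier Anal. Appl. 5 (1999).

[K] M. Kolountzakis, *Packing, tiling, orthogonality and completeness*, Bull. London Math. Soc. 32 (2000).

[KLLL] M. Kolountzakis, C.-K. Lai, K. Lai and J. Li, *Spectrality of factors of product spectral measures*, arXiv:2607.01500.

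[KLM] M. Kolountzakis, N. Lev and M. Matolcsi, *Spectral sets and weak tiling*, arXiv:2209.04540.

[LM] N. Lev and M. Matolcsi, *The Fuglede conjecture for convex domains is true in all dimensions*, Acta Math. 228 (2022).

[LRW] J. Lagarias, J. Reeds and Y. Wang, *Orthonormal bases of exponentials for the $n$-cube*, Duke Math. J. 103 (2000).

[M] P. McMullen, *Convex bodies which tile space by translation*, Mathematika 27 (1980).

[SSV] F. Santos, A. Schürmann and F. Vallentin, *Lattice Delone simplices with super-exponential volume*, arXiv:math/0507119.

[V] B. A. Venkov, *On a class of Euclidean polyhedra*, Vestnik Leningrad. Univ. 9 (1954).
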